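\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{font=\upshape}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
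\DeclareMathOperator{\dv}{div}

\title[A short proof of invariance of plurigenera]{A short proof of invariance of plurigenera under the good Zariski decomposition assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Rao proved that the plurigenera are constant in a smooth family of compact K\"ahler manifolds, provided that good divisorial Zariski decompositions exist. We give a short proof of their theorem that does not pass through a minimal model. For a given degree, we stop the minimal model program with scaling at a small positive threshold, where the model already carries a pluricanonical divisor with mild singularities. The obstruction to extending a pluricanonical form from this model is then detected in the singular cohomology of an \'etale cover of an open subset, where it vanishes by the Poincar\'e lemma.
\end{abstract}

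\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The plurigenera
\[
P_m(X)=\dim H^0(X,\omega_X^{\otimes m}),\qquad m\ge1,
\]
of a compact complex manifold $X$ are bimeromorphic invariants, and a basic problem of classification theory is to decide when they are also deformation invariants. By a \emph{smooth family} we mean a proper holomorphic submersion $\pi\colon\cX\to\Delta$ onto the unit disk, with fibers $X_t$. Treating the components of $\cX$ separately, we always take the fibers to be connected. Siu established the invariance for projective families \cite{Siu98,Siu02} and asked for the following extension.

\begin{conjecture}[{\cite[Conjecture~0.4]{Siu02}}]\label{conj:siu}
If all fibers of a smooth family $\pi\colon\cX\to\Delta$ are K\"ahler, then $t\mapsto P_m(X_t)$ is constant for each $m\ge1$.
\end{conjecture}

The total space of such a family may fail to be K\"ahler, even after the disk is shrunk.

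\subsection{Main results}

Write $N(\alpha)$ for the negative part of a pseudo-effective class $\alpha$ in the sense of Boucksom \cite{Bou04}. We work under the following hypothesis.

\begin{assumption}[Good divisorial Zariski decomposition]\label{ass:zariski}
Every compact K\"ahler manifold $X$ with $K_X$ pseudo-effective admits a modification $\mu\colon Y\to X$, with $Y$ a compact K\"ahler manifold, on which
\[
\mu^*K_X\sim_\Q P+R
\]
for a semiample $\Q$-line bundle $P$ and the $\Q$-divisor $R=N(\mu^*K_X)$.
\end{assumption}

This is the case of zero boundary in \cite[Assumption~1.2]{LR26}. A proof, conditional on logarithmic Iitaka subadditivity, is announced in \cite{OAI26}. Our purpose is to give a simpler proof of the theorem of Y.~Li--S.~Rao \cite[Theorem~1.3]{LR26}.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro-main}
Suppose that Assumption~\ref{ass:zariski} holds. Then, in every smooth family $\pi\colon\cX\to\Delta$ with K\"ahler fibers, $t\mapsto P_m(X_t)$ is constant for each $m\ge1$.
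\end{theorem}

It follows from two statements. The first replaces the construction of a good minimal model. Here $\omega^{[\ell]}$ is the $\ell$-th reflexive power of the canonical sheaf.

\begin{theorem}[Theorem~\ref{thm:model}]\label{thm:intro-model}
Suppose that Assumption~\ref{ass:zariski} holds, and let $X$ be a compact K\"ahler manifold with $K_X$ pseudo-effective. For every sufficiently divisible $\ell\ge2$, there are finitely many steps $X\dashrightarrow M$ of a $K_X$-MMP and a divisor $D\in|\omega_M^{[\ell]}|$ such that $(M,\frac{\ell-1}{\ell}D)$ is klt.
\end{theorem}

The model $M$ may depend on $\ell$, and we do not claim that $K_M$ is nef. The second statement, which is unconditional, shows that such a model suffices.

\begin{theorem}[Theorem~\ref{thm:lift}]\label{thm:intro-lift}
Let $\cM\to\Delta$ be flat and proper, with central fiber a compact K\"ahler variety $M$ with canonical singularities. If $(M,\frac{\ell-1}{\ell}D)$ is klt for some $D\in|\omega_M^{[\ell]}|$, then for $2\le m\le\ell$ every section of $\omega_M^{[m]}$ extends to a neighbourhood of $M$.
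\end{theorem}

\subsection{Strategy of the proofs}

As in \cite{LR26,HL26}, we follow Koll\'ar's plan \cite{Kol21}: modify one fiber by the minimal model program (MMP), carry the modification over to the family, and extend sections from the new fiber. We quote two theorems of Hacon--Xie \cite{HX26} for this purpose, both of which are also inputs to \cite{LR26,HL26}. They provide the MMP for $K_X+\eps\beta$, where $\beta$ is a K\"ahler class and $\eps>0$ (Theorem~\ref{thm:HX}), and the extension of MMP steps to a family (Theorem~\ref{thm:extend}).

For Theorem~\ref{thm:intro-model}, the point is to choose $\ell$ before $\eps$. Once $\ell P$ is free, we take $\eps$ so small that the negative part of $\mu^*(K_X+\eps\beta)$ is at least $\frac{\ell-1}{\ell}R$. The MMP for $K_X+\eps\beta$ removes that much of the fixed part, and what is left is too small to affect the klt condition.

For Theorem~\ref{thm:intro-lift}, let $s$ be a section with divisor $D$. On an \'etale cover $V$ of $M_{\rm reg}\setminus D$ it has an $\ell$-th root $\sigma$, which is a holomorphic form of degree $n=\dim M$. The klt condition and Deligne's degeneration theorem show that multiplication by $\sigma^{1-m}$ embeds the obstruction space $H^1(M,\omega_M^{[m]})$ in $H^{n+1}(V,\C)$. An obstruction of order $k$ is killed by
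\[
t^k\colon H^{n+1}(V,\C)\longrightarrow H^{n+1}\bigl(V,\C[t]/(t^{k+1})\bigr).
\]
This map is split injective, so the obstruction is zero.

\subsection{Related work on invariance of plurigenera}

When the total space is K\"ahler, the invariance was proved by Li--P\u{a}un--Wang--Zhou \cite{LPWZ26}, following the nef case \cite{DNWZ26,CRW26}; see \cite{LW26} for pairs. We know of two proofs under the fiberwise hypothesis, and both use a good minimal model of a fiber. Li--Rao \cite{LR26} derive termination of an MMP from the Zariski decomposition by means of two auxiliary programs, and then apply the theorem of Levine \cite{Lev83,Lev85} and Koll\'ar--Mori \cite[12.5.5]{KM92}. The latter is proved by a computation with Kodaira--Spencer classes, duality and Du Bois theory on a ramified cover. Hu--Liu \cite{HL26}, who also treat pairs, obtain the model from the termination theorem of Hacon--Wang \cite{HW26} and K\"ahler abundance. They then transport the obstructions back to the smooth fiber and apply the $L^2$ theorem of Cao--P\u{a}un \cite{CP20}. The proof below needs no termination theorem for the $K_X$-MMP, and it uses neither the theorem of Levine--Koll\'ar--Mori nor that of Cao--P\u{a}un. It does not recover the termination result of \cite{LR26} or the logarithmic statement of \cite{HL26}.

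Several ideas are borrowed. Theorem~\ref{thm:intro-model} is a quantitative form of the fact that an MMP with scaling eventually contracts $N(K_X)$; see \cite[Remark~2.3]{DHP13} and \cite[Section~3]{LR26}. Theorem~\ref{thm:intro-lift} is a variant of the results of \cite{Lev83,Lev85,KM92,CP20}, and extracting a root of $s$ is Levine's idea. Deducing injectivity from logarithmic Hodge theory on a cyclic cover is the method of Esnault--Viehweg \cite{EV92}, and the use of the Poincar\'e lemma over an Artinian base goes back to Deligne \cite{Del68}. Like Hu--Liu, we lift $s$ first, use it to treat the lower degrees, and conclude with Krull's theorem.

\subsection*{Organization}
Section~\ref{sec:prelim} states the results that we quote. Theorem~\ref{thm:intro-model} is proved in Section~\ref{sec:mmp}, and Theorems~\ref{thm:intro-lift} and~\ref{thm:intro-main} in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

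\subsection{Singularities and pluricanonical forms}

We use the terminology of \cite{KM98}. Let $M$ be a normal complex space with canonical singularities and $q\colon W\to M$ a resolution. The discrepancy divisor $K_{W/M}=K_W-q^*K_M$ is effective and exceptional, so
\begin{equation}\label{eq:birational}
q_*\omega_W^{\otimes m}=\omega_M^{[m]}\qquad(m\ge1).
\end{equation}
Suppose that $(M,cD)$ is klt, and that $\tau$ is a local meromorphic $\ell$-canonical form on $M$ with $\dv(\tau)\ge-\ell cD$. Then the measure $|\tau|^{2/\ell}$ is locally finite on $M$, because the poles of $\tau$ on a log resolution of the pair have normal crossings and order less than $\ell$.

\begin{lemma}\label{lem:restrict}
Let $g\colon\cM\to\Delta$ be flat and proper, and suppose that its central fiber $M$ has canonical singularities. After shrinking $\Delta$, the space $\cM$ has canonical singularities, and
\[
\omega^{[m]}_{\cM/\Delta}\big/\,t\,\omega^{[m]}_{\cM/\Delta}\cong\omega_M^{[m]}\qquad(m\ge1).
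\]
\end{lemma}

\begin{proof}
The first assertion is due to Kawamata \cite{Kaw99} and, for analytic spaces, to Nakayama \cite[VI.5.2]{Nak04}; see \cite[Lemma~10 and Remark~10.3]{Kol21}. Locally, $\omega^{[m]}_{\cM/\Delta}$ is a direct summand of the structure sheaf of the index one cover, which is canonical and hence Cohen--Macaulay (cf.\ \cite[Corollary~5.25]{KM98}). Its quotient by $t$ is therefore a maximal Cohen--Macaulay sheaf on $M$, and in particular reflexive. It agrees with $\omega_M^{[m]}$ on $M_{\rm reg}$, where $g$ is a submersion, and hence everywhere.
\end{proof}

We also need the degeneration of the logarithmic Hodge--de Rham spectral sequence, in the following form.

\begin{theorem}[{\cite[3.2.13]{Del71}; see \cite{LRW19} for the K\"ahler case}]\label{thm:deligne}
Let $Z$ be a compact K\"ahler manifold of dimension $n$ and $B\subset Z$ a reduced simple normal crossing divisor. For every $i$, the natural map
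\[
H^i\bigl(Z,\Omega^n_Z(\log B)\bigr)\longrightarrow \mathbb H^{n+i}\bigl(Z,\Omega^\bullet_Z(\log B)\bigr)=H^{n+i}(Z\setminus B,\C)
\]
is injective.
\end{theorem}

\subsection{The divisorial Zariski decomposition}

Let $\alpha$ be a $(1,1)$-class on a compact K\"ahler manifold $Y$. If $\alpha$ is big, then $N(\alpha)$ is the largest $\R$-divisor such that $T\ge[N(\alpha)]$ for all closed positive currents $T\in\alpha$. If $\alpha$ is pseudo-effective, then $N(\alpha)$ is the coefficientwise limit of $N(\alpha+\eps\beta)$ as $\eps\downarrow0$, for any K\"ahler class $\beta$.

\begin{lemma}\label{lem:zariski}
The negative part has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{zar:lsc} The coefficient of a given prime divisor in $N(\alpha)$ is a lower semicontinuous function of $\alpha$ on the pseudo-effective cone.
\item\label{zar:nef} If $\alpha$ is nef and $E$ is an effective $\R$-divisor, then $N(\alpha+E)\le E$.
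\item\label{zar:pull} If $\alpha$ is big and $\nu\colon W\to Y$ is a modification with $W$ a compact K\"ahler manifold, then $\nu^*N(\alpha)\le N(\nu^*\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{zar:lsc} is \cite[Proposition~3.5]{Bou04}. Part \ref{zar:nef} holds because $N$ is subadditive, vanishes on nef classes, and satisfies $N(E)\le E$ \cite[Section~3]{Bou04}. For \ref{zar:pull}, every closed positive current in $\nu^*\alpha$ is the pullback of a closed positive current $T\in\alpha$, and the pullback of $T-[N(\alpha)]$ is positive.
\end{proof}

\subsection{The K\"ahler minimal model program}

We use the K\"ahler analogue of the theorem of Birkar--Cascini--Hacon--McKernan, in the following special case.

\begin{theorem}[{\cite[Theorem~1.5]{HX26}}]\label{thm:HX}
Let $X$ be a compact K\"ahler manifold with $K_X$ pseudo-effective, let $\beta$ be a K\"ahler class, and let $\eps>0$. The $(K_X+\eps\beta)$-MMP with scaling of a large multiple of $\beta$ can be run, and it ends after finitely many divisorial contractions and flips with a log terminal model $X\dashrightarrow M$. In particular, $M$ is a compact K\"ahler variety, and on a common resolution $p\colon W\to X$, $q\colon W\to M$ we have
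\begin{equation}\label{eq:ltm}
p^*(K_X+\eps\beta)\equiv q^*\alpha+E,
\end{equation}
with $\alpha$ a nef class on $M$ and $E$ an effective $q$-exceptional $\R$-divisor.
\end{theorem}

\begin{remark}\label{rem:Ksteps}
These steps are also steps of a $K_X$-MMP. Indeed, write $K$ and $\beta$ for the transforms of $K_X$ and $\beta$ on the successive models. Each contracted ray is negative for $K+\eps\beta$ and trivial for $K+\lambda\beta$, for some $\lambda>\eps$. So over the base of the contraction, on both sides of the step, $K+\eps\beta\equiv(1-\eps/\lambda)K$. In particular, $M$ has terminal singularities.
\end{remark}

\subsection{Extension of the minimal model program}

The next theorem is due to Koll\'ar \cite[Theorem~2]{Kol21} when the central fiber is projective (see also \cite[Proposition~4.16]{HLR26}), and to Hacon--Xie when it is K\"ahler. It does not involve Assumption~\ref{ass:zariski}. Again we state only a special case.

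\begin{theorem}[{\cite[Theorem~7.7]{HX26}}]\label{thm:extend}
Let $\pi\colon\cX\to\Delta$ be a smooth family with $X_0$ K\"ahler, and let $X_0\dashrightarrow M$ be a finite sequence of steps of a $K_{X_0}$-MMP. After shrinking $\Delta$ about $0$, there are a flat proper morphism $g\colon\cM\to\Delta$ with central fiber $M$ and a bimeromorphic map $\cX\dashrightarrow\cM$ over $\Delta$.
\end{theorem}

\section{Truncation of the MMP with scaling}\label{sec:mmp}

This section proves Theorem~\ref{thm:intro-model}, in the following form.

\begin{theorem}\label{thm:model}
Let $X$ be a compact K\"ahler manifold with $K_X$ pseudo-effective that has a decomposition $\mu^*K_X\sim_\Q P+R$ as in Assumption~\ref{ass:zariski}. Let $\ell\ge2$ be so divisible that $\ell R$ is integral and $L=\mu^*\omega_X^{\otimes\ell}(-\ell R)$ is globally generated. Then there are a finite sequence $X\dashrightarrow M$ of steps of a $K_X$-MMP, with $M$ a terminal compact K\"ahler variety, and a nonzero section $s\in H^0(M,\omega_M^{[\ell]})$ with divisor $D$, such that $(M,\frac{\ell-1}{\ell}D)$ is klt.
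\end{theorem}

\begin{proof}
Step 1. We choose the model. Fix a K\"ahler class $\beta$ on $X$. Since $R=N(\mu^*K_X)$ has finitely many components, Lemma~\ref{lem:zariski}\ref{zar:lsc} gives $\eps>0$ with
\begin{equation}\label{eq:choice}
\tfrac{\ell-1}{\ell}R\le N\bigl(\mu^*(K_X+\eps\beta)\bigr).
\end{equation}
Let $X\dashrightarrow M$ be given by Theorem~\ref{thm:HX} and Remark~\ref{rem:Ksteps} for this $\eps$. By blowing up $Y$, we obtain a compact K\"ahler manifold $W$ with modifications $\nu\colon W\to Y$ and $q\colon W\to M$. Put
\[
p=\mu\circ\nu,\qquad F=K_{W/M}-K_{W/X}.
\]
Then $p^*K_X\equiv q^*K_M+F$, and $F$ is $q$-exceptional because $X\dashrightarrow M$ extracts no divisor.

\smallskip
Step 2. We bound $F$ from below. In the notation of \eqref{eq:ltm},
\[
E-F\equiv\eps\,p^*\beta+q^*(K_M-\alpha).
\]
Thus $E-F$ is $q$-nef and $q$-exceptional, and the negativity lemma (\cite[Lemma~3.39]{KM98}, \cite[Lemma~1.3]{Wan21}) gives $E\le F$. The class $\mu^*(K_X+\eps\beta)$ is big. So \eqref{eq:choice}, \eqref{eq:ltm} and parts \ref{zar:pull} and \ref{zar:nef} of Lemma~\ref{lem:zariski} yield
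\begin{equation}\label{eq:bound}
\tfrac{\ell-1}{\ell}\,\nu^*R\ \le\ N\bigl(p^*(K_X+\eps\beta)\bigr)\ \le\ E\ \le\ F.
\end{equation}

\smallskip
Step 3. We choose the section. By Bertini's theorem, a general $H\in|\nu^*L|$ is smooth, possibly empty. The divisor $H+\ell\,\nu^*R+\ell K_{W/X}$ is the divisor of a holomorphic $\ell$-canonical form on $W$, which by \eqref{eq:birational} is a section $s$ of $\omega_M^{[\ell]}$. Subtracting $\ell K_{W/M}$, we find that the divisor $D$ of $s$ on $M$ satisfies $q^*D=H+\ell(\nu^*R-F)$. Therefore
\[
K_W-q^*\bigl(K_M+\tfrac{\ell-1}{\ell}D\bigr)
=K_{W/X}+\bigl(\ell F-(\ell-1)\nu^*R\bigr)-\tfrac{\ell-1}{\ell}H
\ \ge\ -\tfrac{\ell-1}{\ell}H,
\]
by \eqref{eq:bound}. As $(W,\frac{\ell-1}{\ell}H)$ is klt, so is $(M,\frac{\ell-1}{\ell}D)$.
\end{proof}

\section{Invariance of plurigenera}\label{sec:proof}

We first prove Theorem~\ref{thm:intro-lift}, and then apply it to the model constructed above.

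\subsection{Extension of pluricanonical forms with a klt pair on the central fiber}

\begin{theorem}\label{thm:lift}
Let $g\colon\cM\to\Delta$ be flat and proper, with central fiber a compact K\"ahler variety $M$ with canonical singularities. Let $\ell\ge2$, and let $s\in H^0(M,\omega_M^{[\ell]})$ be a nonzero section with divisor $D$ such that $(M,\frac{\ell-1}{\ell}D)$ is klt. Then the restriction map
\[
\bigl(g_*\omega^{[m]}_{\cM/\Delta}\bigr)_0\longrightarrow H^0\bigl(M,\omega_M^{[m]}\bigr)
\]
is surjective for $2\le m\le\ell$.
\end{theorem}

We keep these hypotheses throughout the subsection. The coefficients of $\frac{\ell-1}{\ell}D$ are less than one, so $D$ is reduced. Put $n=\dim M$ and $U=M_{\rm reg}\setminus D$, and consider the submanifold
\[
V=\{y\in K_U: y^{\ell}=s\}
\]
of the total space of the canonical bundle. The projection $\rho\colon V\to U$ is an \'etale cover, possibly disconnected, with group $G=\{\zeta\in\C:\zeta^\ell=1\}$. The tautological $n$-form $\sigma$ on $V$ has no zeros and satisfies
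\[
\sigma^\ell=s,\qquad \zeta^*\sigma=\zeta\sigma.
\]
Here and below we omit $\rho^*$ from the notation. If $u$ is a local section of $\omega_M^{[m]}$, then $u\sigma^{1-m}$ is a holomorphic $n$-form on the corresponding open subset of $V$. We obtain a map
\[
\Phi_m\colon H^1\bigl(M,\omega_M^{[m]}\bigr)\xrightarrow{\ \sigma^{1-m}\ }H^1(V,\Omega_V^n)\longrightarrow H^{n+1}(V,\C),
\]
where the second arrow is induced by the inclusion of $\Omega^n_V[-n]$ in the de Rham complex.

\begin{lemma}\label{lem:injective}
The map $\Phi_m$ is injective for $2\le m\le\ell$.
\end{lemma}

\begin{proof}
The normalized cyclic cover of $M$ defined by $s$ is finite over $M$ and restricts to $V$ over $U$. Let $Z$ be a $G$-equivariant projective resolution of it that is an isomorphism over $V$ and for which $B=Z\setminus V$ is a simple normal crossing divisor. The map $f\colon Z\to M$ is projective, so $Z$ is a compact K\"ahler manifold. Let $\cG$ be the direct summand of $f_*\Omega_Z^n(\log B)$ on which $\zeta\in G$ acts by $\zeta^{1-m}$. We claim that $u\mapsto u\sigma^{1-m}$ is an isomorphism
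\begin{equation}\label{eq:eigen}
\omega_M^{[m]}\cong\cG.
\end{equation}

Let $u$ be a local section of $\omega_M^{[m]}$ and put $\eta=u\sigma^{1-m}$. Then $\eta^\ell$ is the pullback of $u^\ell s^{1-m}$, whose divisor on $M$ is at least $-(\ell-1)D$ because $m\le\ell$. By the klt condition $\eta$ is locally square integrable on $Z$. Hence it extends holomorphically across $B$, and it lies in $\cG$.

Conversely, let $\eta$ be a local section of $\cG$. The form $u=\eta\sigma^{m-1}$ is $G$-invariant, so it descends to a holomorphic $m$-canonical form over $U$. Near a general point of a component of $D$, choose coordinates with $D=\{z_1=0\}$ and put $dz=dz_1\wedge\dots\wedge dz_n$. Since $D$ is reduced, $f$ is given there by $z_1=w^\ell$, and $dw/w=dz_1/(\ell z_1)$. Thus
\[
\eta=O\bigl(|z_1|^{-1}\bigr)\,dz,\qquad
\sigma=O\bigl(|z_1|^{1/\ell}\bigr)\,dz,\qquad
u=O\bigl(|z_1|^{-1+(m-1)/\ell}\bigr)\,(dz)^m.
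\]
As $m\ge2$, the last exponent exceeds $-1$, so $u$ extends across $\{z_1=0\}$. It is then holomorphic outside a set of codimension two, and so it is a section of $\omega_M^{[m]}$. This proves \eqref{eq:eigen}.

Under this identification, $\Phi_m$ is the composite
\[
H^1(M,\cG)\longrightarrow H^1\bigl(M,f_*\Omega^n_Z(\log B)\bigr)\longrightarrow H^1\bigl(Z,\Omega^n_Z(\log B)\bigr)\longrightarrow H^{n+1}(V,\C).
\]
The first map is the inclusion of a direct summand. The second is the edge map of the Leray spectral sequence, which is always injective in degree one. The third is injective by Theorem~\ref{thm:deligne}.
\end{proof}

For $k\ge0$ put $A_k=\C[t]/(t^{k+1})$, and regard $\cF^m_k=\omega^{[m]}_{\cM/\Delta}/t^{k+1}\omega^{[m]}_{\cM/\Delta}$ as a sheaf on $M$. By Lemma~\ref{lem:restrict}, for $k\ge1$ there is an exact sequence
\begin{equation}\label{eq:thickening}
0\longrightarrow\omega_M^{[m]}\xrightarrow{\ t^k\ }\cF^m_k\longrightarrow\cF^m_{k-1}\longrightarrow0.
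\end{equation}
A global section of $\cF^m_{k-1}$ has lifts $u_i$ to $\cF^m_k$ on the members of some open cover $\{M_i\}$ of $M$, and $u_j-u_i=t^kc_{ij}$ for a cocycle $(c_{ij})$ of $\omega_M^{[m]}$. The section lifts globally if and only if $[c_{ij}]=0$ in $H^1(M,\omega_M^{[m]})$. We write $V_i=\rho^{-1}(M_i\cap U)$, and we consider on $V$ the complex
\[
\Omega_k^\bullet=\rho^{-1}\bigl(\Omega^\bullet_{\cM/\Delta}/t^{k+1}\Omega^\bullet_{\cM/\Delta}\bigr),
\]
so that $\Omega_0^\bullet=\Omega_V^\bullet$.

\begin{lemma}\label{lem:vanish}
Let $2\le m\le\ell$, and let $(c_{ij})$ be a cocycle of $\omega_M^{[m]}$ on $\{M_i\}$. If there are forms $\eta_i\in H^0(V_i,\Omega_k^n)$ with $\eta_j-\eta_i=t^kc_{ij}\sigma^{1-m}$, then $[c_{ij}]=0$.
\end{lemma}

\begin{proof}
The map $g$ is a submersion along $U$, so $\Omega_k^\bullet$ is locally isomorphic to $\Omega_V^\bullet\otimes_\C A_k$. By the Poincar\'e lemma it is a resolution of the constant sheaf $A_k$. The morphism of complexes $t^k\colon\Omega_0^\bullet\to\Omega_k^\bullet$ therefore gives a commutative square
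\[
\begin{tikzcd}
H^1(V,\Omega_V^n)\arrow[r,"t^k"]\arrow[d] & H^1(V,\Omega_k^n)\arrow[d]\\
H^{n+1}(V,\C)\arrow[r,"t^k"] & H^{n+1}(V,A_k).
\end{tikzcd}
\]
By hypothesis, the upper arrow kills $[c_{ij}\sigma^{1-m}]$. The lower arrow is injective, since $t^k\colon\C\to A_k$ has a $\C$-linear left inverse. Hence $\Phi_m[c_{ij}]=0$, and Lemma~\ref{lem:injective} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Step 1. We lift $s$ to every order. Note first that a local section $s'$ of $\cF_k^\ell$ reducing to $s$ has a unique $\ell$-th root in $\Omega_k^n$ reducing to $\sigma$. Indeed, if $e$ is a local frame of $\Omega_k^n$ reducing to $\sigma$, then $s'=(1+th)e^\ell$ for some function $h$. The root is $(1+th)^{1/\ell}e$, given by the binomial series, which is a finite sum modulo $t^{k+1}$.

Let $k\ge1$ and suppose that $s$ has been lifted to $\cF^\ell_{k-1}$. Choose further local lifts $s_i$ to $\cF_k^\ell$, write $s_j-s_i=t^kc_{ij}$, and let $\sigma_i\in H^0(V_i,\Omega_k^n)$ be their roots. On $V_i\cap V_j$ we have $s_j=(1+t^kc_{ij}/s)\,s_i$, and so
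\[
\sigma_j=\Bigl(1+\frac{t^kc_{ij}}{\ell s}\Bigr)\sigma_i,
\qquad\text{that is,}\qquad
\ell\sigma_j-\ell\sigma_i=t^kc_{ij}\sigma^{1-\ell}.
\]
Lemma~\ref{lem:vanish} with $m=\ell$ shows that $s$ lifts to $\cF_k^\ell$. By induction this holds for all $k$. Taking roots, we get for every $k$ a global frame $\hat\sigma$ of $\Omega^n_k$ reducing to $\sigma$.

\smallskip
Step 2. We lift any $u\in H^0(M,\omega_M^{[m]})$ to every order. Suppose that $u$ has been lifted to $\cF^m_{k-1}$, and choose further local lifts $u_i$ to $\cF_k^m$, with $u_j-u_i=t^kc_{ij}$. The forms $\eta_i=u_i\hat\sigma^{1-m}$ satisfy $\eta_j-\eta_i=t^kc_{ij}\sigma^{1-m}$. By Lemma~\ref{lem:vanish}, $u$ lifts to a section $u^{(k)}$ of $\cF_k^m$.

\smallskip
Step 3. We pass to a holomorphic extension. Put $\cF=\omega^{[m]}_{\cM/\Delta}$. By Grauert's coherence theorem, $Q=(R^1g_*\cF)_0$ is a finite $\C\{t\}$-module. Let $\delta_k\colon H^0(M,\cF_k^m)\to Q$ be the connecting map of
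\[
0\longrightarrow\cF\xrightarrow{\ t^{k+1}\ }\cF\longrightarrow\cF_k^m\longrightarrow0.
\]
Then $\delta_0(u)=t^k\delta_k(u^{(k)})$ for all $k$. By Krull's intersection theorem $\delta_0(u)=0$, so $u$ is the restriction of an element of $(g_*\cF)_0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass:zariski} holds. Then, in every smooth family $\pi\colon\cX\to\Delta$ with K\"ahler fibers, $t\mapsto P_m(X_t)$ is constant for each $m\ge1$.
\end{theorem}

\begin{proof}
The case $m=1$ is classical: the Hodge numbers of the fibers are upper semicontinuous and add up to the Betti numbers, so they are constant.

Let $m\ge2$. The sheaf $\cE=\pi_*\omega_{\cX/\Delta}^{\otimes m}$ is coherent and torsion free on $\Delta$, hence locally free of some rank $r$. For each $t_0\in\Delta$, the quotient $\cE_{t_0}/(t-t_0)\cE_{t_0}$ injects into $H^0(X_{t_0},\omega_{X_{t_0}}^{\otimes m})$, so $r\le P_m(X_{t_0})$. It suffices to prove the opposite inequality. Passing to a small disk about $t_0$, we may assume that $t_0=0$. We may also assume that $P_m(X_0)>0$, so that $K_{X_0}$ is pseudo-effective.

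Apply Theorem~\ref{thm:model} to $X_0$ with some $\ell\ge m$, and extend the resulting map $X_0\dashrightarrow M$ to $\cX\dashrightarrow\cM$ by Theorem~\ref{thm:extend}. After shrinking $\Delta$, both $M$ and $\cM$ have canonical singularities by Lemma~\ref{lem:restrict}. Applying \eqref{eq:birational} on common resolutions gives
\[
P_m(M)=P_m(X_0),\qquad g_*\omega^{[m]}_{\cM/\Delta}\cong\cE .
\]
By Theorem~\ref{thm:lift}, the $r$-dimensional space $\cE_0/t\cE_0$ maps onto $H^0(M,\omega_M^{[m]})$. Hence $P_m(X_0)\le r$, as required.
\end{proof}

\begin{remark}
To show that $P_m(X_{t_0})$ equals the generic value $r$, the proof uses a good Zariski decomposition of $K_{X_{t_0}}$ alone. The assumption is not applied to any other manifold or to any pair with nonzero boundary.
\end{remark}

\end{document}
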